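\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\one}{\mathbf{1}}

\title{Equidistribution and Irreducibility in CAT(-1) spaces without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of A.~Boyer's equidistribution theorem for the operator-valued measures attached to boundary representations of discrete groups acting on CAT(-1) spaces. The known proofs quote Roblin's equidistribution theorem, and thus depend on the mixing of the geodesic flow. We replace this input by Poincar\'e recurrence, Lebesgue differentiation and the symmetry $\gamma\mapsto\gamma^{-1}$. The conclusion holds for annuli of every width.
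\end{abstract}

\noindent AMS subject classifications: Primary 37A30; Secondary 22D10, 37A40, 37D40.

\noindent Keywords: boundary representations, conformal densities, mean ergodic theorems, horospherical measures.

\section{Introduction}

A group that preserves the class of a measure acts unitarily on the corresponding $L^2$ space, and one may ask for a mean ergodic theorem for this \emph{quasi-regular representation}. U.~Bader and R.~Muchnik \cite{BM} found such a theorem for the fundamental group of a closed negatively curved manifold acting on its boundary, and deduced that the representation is irreducible. A.~Boyer \cite[Theorem A]{Bo} extended their result to a class of groups acting on CAT(-1) spaces, which may contain parabolic elements. Related results appear in \cite{BG}, \cite{BLP}, \cite{BoM}, \cite{BP} and, recently, \cite{BBP}.

The deep input in Boyer's proof, and in its abstract version \cite[Theorem 2.2]{BLP}, is the joint equidistribution of the points $\gamma x$ and $\gamma^{-1}x$. It is quoted from T.~Roblin \cite[Th\'eor\`eme 4.1.1]{Ro}, who obtains it in three stages: the Hopf-Tsuji-Sullivan theorem, the mixing of the geodesic flow, and a counting argument in the style of Margulis. \L.~Garncarek \cite{Ga} simplified the analytic part of \cite{BM} and avoided this input for hyperbolic groups by using specially chosen weights. His method gives irreducibility, but not the convergence of the uniform averages.

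In this paper we prove Boyer's theorem without any of these three stages. The averages are normalized by their number of terms, so the asymptotics of that number are not needed, and what remains follows from a compactness argument. Apart from the basic geometry of CAT(-1) spaces, the proof quotes only textbook measure theory.

\subsection*{Main Results}

Throughout, $(X,d)$ is a proper CAT(-1) space with compactification $\Xb=X\cup\partial X$, and $\Gamma$ is a non-elementary discrete group of isometries of $X$, with limit set $\Lambda$ and finite critical exponent $\alpha>0$. The \emph{spectrum} of $\Gamma$ is \emph{non-arithmetic} if the translation lengths $t(g)$ of its hyperbolic elements generate a dense subgroup of $\R$.

Let $(\mu_x)_{x\in X}$ be a $\Gamma$-invariant conformal density of dimension $\alpha$. Thus the $\mu_x$ are non-zero finite measures on $\partial X$ with
\[
\gamma_*\mu_x=\mu_{\gamma x},\qquad \frac{d\mu_y}{d\mu_x}(v)=e^{\alpha\beta_v(x,y)},\qquad\text{where }\ \beta_v(x,y)=\lim_{z\to v}\big(d(x,z)-d(y,z)\big).
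\]
The \emph{boundary representation} on $\mathcal H_x=L^2(\partial X,\mu_x)$ and its \emph{Harish-Chandra function} are
\[
(\pi_x(\gamma)\xi)(v)=e^{\frac\alpha2\beta_v(x,\gamma x)}\,\xi(\gamma^{-1}v),\qquad \phi_x(\gamma)=\langle\pi_x(\gamma)\one,\one\rangle .
\]
For $\rho>0$ and $n\in\mathbb N$, put $C_n(x,\rho)=\{\gamma\in\Gamma : n-\rho\le d(x,\gamma x)<n+\rho\}$. For $f\in C(\Xb)$, define
\[
\mathcal M^n_{x,\rho}(f)=\frac1{|C_n(x,\rho)|}\sum_{\gamma\in C_n(x,\rho)}f(\gamma x)\frac{\pi_x(\gamma)}{\phi_x(\gamma)},
\qquad
\mathcal M_x(f)\xi=\frac{\langle\xi,\one\rangle}{\|\mu_x\|^2}\,f|_{\partial X}.
\]
These \emph{operator-valued measures} belong to $\mathcal L(C(\Xb),\mathcal B(\mathcal H_x))$. This space is the dual of the projective tensor product $C(\Xb)\widehat\otimes\mathcal H_x\widehat\otimes\overline{\mathcal H_x}$, where $\mathcal M$ takes the value $\langle\mathcal M(f)\xi,\eta\rangle$ on $f\otimes\xi\otimes\eta$.

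\subsubsection*{The class $\mathcal C$}

\begin{defi}\label{class}
The group $\Gamma$, together with the density $(\mu_x)$, is in $\mathcal C$ if:
\begin{enumerate}
\item its spectrum is non-arithmetic;
\item for some $x$, the measure $\mu_x$ is Ahlfors $\alpha$-regular on $\Lambda$ for the visual metric $d_x$, that is, $r^{-\alpha}\mu_x(\Lambda\cap B(u,r))$ lies between two positive constants for $u\in\Lambda$ and $0<r<\operatorname{Diam}\Lambda$;
\item the Bowen-Margulis-Sullivan measure $m_\Gamma$ (see Subsection \ref{bms}) is finite.
\end{enumerate}
\end{defi}

Changing $x$ alters $d_x$ and $\mu_x$ by bounded factors, so (2) then holds for every $x$.

\begin{remark}
Condition (3) is not printed in the definition of $\mathcal C$ in the arXiv version of \cite{Bo}, but it is a hypothesis of that paper's theorem. It is used there whenever Roblin's theorem is applied, starting with Proposition 3.3, and it is listed when the result is restated in \cite[\S1.2]{BLP}. We show in Section \ref{remarks} that the theorem is false without it.
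\end{remark}

\begin{thmA}[Equidistribution]
Let $\Gamma$ be in $\mathcal C$. For every $x\in X$ and every $\rho>0$, the set $C_n(x,\rho)$ is non-empty for large $n$, and
\[
\mathcal M^n_{x,\rho}\rightharpoonup\mathcal M_x\qquad(n\to\infty)
\]
in the weak* topology of $\mathcal L(C(\Xb),\mathcal B(\mathcal H_x))$.
\end{thmA}

In \cite{Bo} this is stated for some $\rho$ depending on $x$. As there, two consequences follow under the same hypotheses.

\begin{corB}[Ergodicity]
The operators $\|\mu_x\|\,\mathcal M^n_{x,\rho}(\one)$ converge in the weak operator topology to the orthogonal projection onto the constant functions.
\end{corB}

\begin{corC}[Irreducibility]
Each representation $\pi_x$ is irreducible.
\end{corC}

We keep the two steps of \cite{BM} and \cite{Bo}, and base both on a single inequality between measures, Proposition \ref{domination}.

\medskip
\textbf{Step 1: boundedness.} The inequality bounds the operators directly, without interpolation.

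\medskip
\textbf{Step 2: the limit.} Count the triples $(\gamma x,\gamma^{-1}x,d(x,\gamma x)-n)$ with weight $e^{-\alpha n}$, and pass to a limit along a subsequence. The limit is $\Gamma$-invariant, and the same inequality makes it absolutely continuous in the first variable. A density point argument and the symmetry $\gamma\mapsto\gamma^{-1}$ determine it up to a positive factor, which cancels in the averages.

\medskip
The contribution of this paper is the replacement of Roblin's theorem by Step 2, which we have not found in the literature. Its ingredients have precedents. The estimates of Section \ref{bounded} are condensed from \cite{BM}, \cite{Bo} and \cite{Ga}, and testing matrix coefficients on continuous functions rather than on characteristic functions follows \cite{Ga}. Proposition \ref{unique} is a form of the known ergodicity of the horospherical measure \cite{Ro}. We prove it by a variant of the method of essential values (\cite{Sc}; see also \cite{Ro}, \cite{LO}). Identifying limits of counting measures through invariance and absolute continuity is M.~Mirzakhani's strategy for counting simple curves \cite{Mi}. Taking ratios to remove the unknown factor appears in work of V.~Erlandsson and J.~Souto \cite{ES}.

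\subsection*{Structure of the paper}

Section \ref{prelim} fixes notation and draws two elementary consequences of the finiteness of $m_\Gamma$. Section \ref{bounded} proves the basic inequality. Section \ref{coefficients} describes the matrix coefficients at infinity and proves the equidistribution of orbits. Theorem A and its corollaries are proved in Section \ref{conclusion}. Section \ref{remarks}, which is not used elsewhere, explains why condition (3) is needed.

\section{Preliminaries}\label{prelim}

Until Section \ref{remarks}, the group $\Gamma$ is in $\mathcal C$. We fix $x$ and write $\mu$, $\pi$, $\phi$, $C_n(\rho)$ for $\mu_x$, $\pi_x$, $\phi_x$, $C_n(x,\rho)$, and $|\gamma|=d(x,\gamma x)$. Multiplying the density by a constant divides both $\mathcal M^n_{x,\rho}$ and $\mathcal M_x$ by that constant, so we assume $\|\mu\|=1$. The constants implicit in $\lesssim$ and $\asymp$ may depend on $\Gamma$, $\mu$, $x$ and the width $\rho$ under consideration.

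\subsection{CAT(-1) spaces}

We refer to \cite{Bou} and \cite{BH} for the following facts. The Gromov product
\[
(y,z)=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big)
\]
is $1$-Lipschitz in each of $x,y,z\in X$. It extends to a continuous map $\Xb\times\Xb\to[0,\infty]$, which is infinite exactly on the diagonal of $\partial X$. There is $\delta\ge0$ such that
\begin{equation}\label{hyp}
(y,z)\ge\min\{(y,w),(w,z)\}-\delta\qquad(y,z,w\in\Xb).
\end{equation}
The visual metric on $\partial X$ is $d_x(u,v)=e^{-(u,v)}$, and its balls are written $B(u,r)$. For $y\in X$ and $v\in\partial X$ we have $(v,y)\le d(x,y)$ and $\beta_v(x,y)=2(v,y)-d(x,y)$. By compactness, each $f\in C(\Xb)$ satisfies
\begin{equation}\label{unif}
\sup\{|f(y)-f(z)| : (y,z)\ge T\}\longrightarrow0\qquad(T\to\infty).
\end{equation}

For $\gamma\in\Gamma$ and $y\in\Xb$, put
\[
c(\gamma,y)=|\gamma|-2(y,\gamma^{-1}x).
\]
For $y\in X$ this equals $d(x,\gamma y)-d(x,y)$. The relations
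\begin{equation}\label{cocycle}
c(\gamma g,y)=c(\gamma,gy)+c(g,y),\qquad |c(\gamma,y)|\le|\gamma|,\qquad (\gamma y,\gamma x)+(y,\gamma^{-1}x)=|\gamma|
\end{equation}
are immediate on $X$, and hold on $\Xb$ by continuity. If $q\in\partial X$ is a fixed point of a hyperbolic element $g$, then $q\in\Lambda$ and $c(g,q)=\pm t(g)$. Finally, conformality gives, for every Borel function $h\ge0$,
\begin{equation}\label{change}
\int h\,d\mu=\int h(\gamma v)\,e^{-\alpha c(\gamma,v)}\,d\mu(v)\ \ge\ e^{-\alpha|\gamma|}\int h(\gamma v)\,d\mu(v).
\end{equation}

\subsection{Bowen-Margulis-Sullivan measures}\label{bms}

Let $SX$ be the space of geodesic lines $\omega:\R\to X$. A line is described by its endpoints $\omega^-\ne\omega^+$ and a time parameter $s$. The measure
\[
dm=e^{2\alpha(\omega^-,\omega^+)}\,d\mu(\omega^-)\,d\mu(\omega^+)\,ds
\]
is invariant under $\Gamma$ and under the geodesic flow. It induces a flow-invariant measure $m_\Gamma$ on $\Gamma\backslash SX$. If $p:SX\to\Gamma\backslash SX$ is the projection, then $m_\Gamma(p(A))\le m(A)$ for Borel sets $A$, and null sets lift to null sets.

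For $r>0$, put
\[
K_r=\{\omega : d(\omega(0),x)\le r\},\qquad K_r(n,\gamma)=\{\omega\in K_r : d(\omega(n),\gamma x)\le r\}.
\]
Moving $x$ to $\omega(0)$ and $\gamma x$ to $\omega(n)$ shows that, for $\omega\in K_r(n,\gamma)$,
\begin{equation}\label{box}
\big||\gamma|-n\big|\le2r,\qquad(\omega^+,\gamma x)\ge n-2r,\qquad(\omega^-,\omega^+)\le r.
\end{equation}
A point $u\in\partial X$ is \emph{conical} if there are $L\ge0$ and $\gamma_j\in\Gamma$ with $|\gamma_j|\to\infty$ and $(u,\gamma_jx)\ge|\gamma_j|-L$. Such a point lies in $\Lambda$.

\begin{lemma}\label{conical}
$\mu$-almost every point is conical.
\end{lemma}

\begin{proof}
Apply Poincar\'e recurrence to $p(K_r)$. Almost every $\omega\in K_r$ lies in $\bigcup_\gamma K_r(n,\gamma)$ for infinitely many $n$, and then $\omega^+$ is conical by (\ref{box}). Let $r\to\infty$ and use Fubini's theorem, noting that $\mu$ is not a Dirac mass.
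\end{proof}

In particular $\mu(\Lambda)=1$. Ahlfors regularity now shows that $\mu$ has no atoms, that its support is $\Lambda$, and that
\begin{equation}\label{ahlfors}
\begin{aligned}
\mu\{v : (v,y)\ge t\}&\lesssim e^{-\alpha t}\qquad(y\in\Xb,\ t\in\R),\\
\mu\{v : (v,u)\ge t\}&\asymp e^{-\alpha t}\qquad(u\in\Lambda,\ t\ge0).
\end{aligned}
\end{equation}
Indeed, the first set has diameter at most $e^{\delta-t}$ by (\ref{hyp}), and the second is a closed ball of radius $e^{-t}$.

\begin{lemma}\label{growth}
There is $\rho_0>0$ such that $|C_n(\rho_0)|\gtrsim e^{\alpha n}$ for all $n$.
\end{lemma}

\begin{proof}
Fix $r$ with $m_\Gamma(p(K_r))\ge\frac23\|m_\Gamma\|$. The intersection of $p(K_r)$ with its preimage under the time $n$ map of the flow has measure at least $\frac13\|m_\Gamma\|$, and it equals $\bigcup_\gamma p(K_r(n,\gamma))$. By (\ref{box}), only elements of $C_n(2r+1)$ contribute to this union. A flow line spends time at most $2r$ in $K_r$, so (\ref{box}) and (\ref{ahlfors}) give
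\[
m(K_r(n,\gamma))\le 2r\,e^{2\alpha r}\,\mu\{v : (v,\gamma x)\ge n-2r\}\lesssim e^{-\alpha n}.
\]
Hence $\rho_0=2r+1$ works.
\end{proof}

The geodesic flow plays no further role.

\section{Uniform boundedness}\label{bounded}

\subsection{Ahlfors regularity and Harish-Chandra functions}

Let $\nu_\gamma$ be the probability measure with density $\pi(\gamma)\one/\phi(\gamma)$ with respect to $\mu$. Explicitly,
\[
d\nu_\gamma(v)=\frac{e^{\alpha(v,\gamma x)}}{Z_\gamma}\,d\mu(v),\qquad Z_\gamma=\int e^{\alpha(v,\gamma x)}\,d\mu(v)=e^{\alpha|\gamma|/2}\phi(\gamma).
\]
We compare this density with the symmetric kernel $k_t(u,v)=e^{\alpha\min\{(u,v),t\}}$. For $u\in\Lambda$ and $t\ge0$, (\ref{ahlfors}) gives
\begin{equation}\label{kernel}
\int k_t(u,v)\,d\mu(v)=1+\alpha\int_0^te^{\alpha s}\,\mu\{v : (u,v)\ge s\}\,ds\asymp1+t.
\end{equation}
Using (\ref{ahlfors}) again, fix $R>0$ with $\mu\{v : (v,y)\le R\}\ge\frac12$ for all $y\in\Xb$. Define the \emph{shadow}
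\[
S_\gamma=\{u\in\Lambda : (u,\gamma x)\ge|\gamma|-R\}.
\]
The first estimate below is one half of Sullivan's shadow lemma \cite{Su}.

\begin{lemma}\label{shadow}
For all $\gamma\in\Gamma$, $u\in S_\gamma$ and $v\in\partial X$,
\[
\mu(S_\gamma)\ge\tfrac12e^{-\alpha|\gamma|},\qquad e^{\alpha(v,\gamma x)}\asymp k_{|\gamma|}(u,v),\qquad Z_\gamma\asymp1+|\gamma|.
\]
\end{lemma}

\begin{proof}
By (\ref{cocycle}) we have $\gamma^{-1}S_\gamma=\{v\in\Lambda : (v,\gamma^{-1}x)\le R\}$, so (\ref{change}) gives the first estimate. Since $(v,\gamma x)\le|\gamma|$, two applications of (\ref{hyp}) give
\[
(v,\gamma x)\ge\min\{(u,v),|\gamma|\}-R-\delta,\qquad \min\{(u,v),|\gamma|\}\ge(v,\gamma x)-R-\delta.
\]
This is the second estimate. Integrating it in $v$ and using (\ref{kernel}) gives the third.
\end{proof}

\subsection{The basic inequality}

\begin{prop}\label{domination}
For each $\rho>0$ there is a constant $A_\rho$ such that, for all $n$,
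\[
\sum_{\gamma\in C_n(\rho)}\nu_\gamma\le A_\rho\,e^{\alpha n}\mu .
\]
In particular $|C_n(\rho)|\le A_\rho e^{\alpha n}$.
\end{prop}

\begin{proof}
Suppose that $\gamma,\gamma'\in C_n(\rho)$ and that $S_\gamma$ meets $S_{\gamma'}$. Then $(\gamma x,\gamma'x)\ge n-\rho-R-\delta$, so $|\gamma^{-1}\gamma'|\le4\rho+2R+2\delta$. As $\Gamma$ is discrete, the number of these shadows containing a given point is bounded independently of $n$. For $v\in\Lambda$, we average the second estimate of Lemma \ref{shadow} over $u\in S_\gamma$ and use the other two:
\[
\sum_{\gamma\in C_n(\rho)}\frac{e^{\alpha(v,\gamma x)}}{Z_\gamma}
\lesssim\frac{e^{\alpha n}}{1+n}\sum_{\gamma\in C_n(\rho)}\int_{S_\gamma}k_n(u,v)\,d\mu(u)
\lesssim\frac{e^{\alpha n}}{1+n}\int k_n(u,v)\,d\mu(u).
\]
The last expression is $\lesssim e^{\alpha n}$ by (\ref{kernel}) and the symmetry of $k_n$.
\end{proof}

\section{Analysis of matrix coefficients}\label{coefficients}

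\subsection{Behaviour at infinity}

For $\xi,\eta\in L^2(\mu)$, the definition of $\nu_\gamma$ gives the first of the identities
\begin{equation}\label{coupling}
\frac{\langle\pi(\gamma)\xi,\eta\rangle}{\phi(\gamma)}=\int\xi(\gamma^{-1}v)\,\overline{\eta(v)}\,d\nu_\gamma(v),\qquad(\gamma^{-1})_*\nu_\gamma=\nu_{\gamma^{-1}}.
\end{equation}
The second follows by taking $\eta=\one$, since $\langle\pi(\gamma)\xi,\one\rangle=\langle\xi,\pi(\gamma^{-1})\one\rangle$ and $\phi(\gamma)=\phi(\gamma^{-1})$.

\begin{lemma}\label{peak}
Let $\xi,\eta\in C(\Xb)$. As $|\gamma|\to\infty$,
\[
\int|\eta-\eta(\gamma x)|\,d\nu_\gamma\to0\qquad\text{and}\qquad\frac{\langle\pi(\gamma)\xi,\eta\rangle}{\phi(\gamma)}-\xi(\gamma^{-1}x)\,\overline{\eta(\gamma x)}\to0.
\]
\end{lemma}

\begin{proof}
For fixed $T$ we have $\nu_\gamma\{v : (v,\gamma x)\le T\}\le e^{\alpha T}/Z_\gamma\to0$. With (\ref{unif}), this proves the first limit. By (\ref{coupling}), the modulus of the second expression is at most
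\[
\|\xi\|_\infty\int|\eta-\eta(\gamma x)|\,d\nu_\gamma+\|\eta\|_\infty\int|\xi-\xi(\gamma^{-1}x)|\,d\nu_{\gamma^{-1}},
\]
which tends to $0$ by the first limit.
\end{proof}

It remains to find the distribution of the pairs $(\gamma x,\gamma^{-1}x)$. This is the point at which earlier proofs quote Roblin's theorem. The next two subsections replace it.

\subsection{Invariant measures on $\Xb\times\R$}

\begin{lemma}\label{zoom}
Let $F$ be a Borel map from $\partial X$ to a separable metrizable space $Y$. For $\mu$-almost every $u$ there are $\gamma_j\in\Gamma$ with $|\gamma_j|\to\infty$ such that $F(\gamma_jv)\to F(u)$ for $\mu$-almost every $v$.
\end{lemma}

\begin{proof}
Let $\Delta\le1$ be a metric on $Y$. The measure $\mu$ is doubling on $\Lambda$, so Lebesgue's differentiation theorem holds \cite[Theorem 1.8]{He}: the averages of an integrable function over $B(u,r)$ tend to its value at $u$ as $r\to0$, for almost every $u$. Apply it to the functions $\Delta(F(\cdot),z)$, with $z$ in a countable dense subset of $Y$. By the triangle inequality, almost every $u$ satisfies
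\begin{equation}\label{lebesgue}
r^{-\alpha}\int_{B(u,r)}\Delta(F(v),F(u))\,d\mu(v)\to0\qquad(r\to0).
\end{equation}
By Lemma \ref{conical} we may also assume that $u$ is conical, with constant $L$ and sequence $(\gamma_j)$.

Fix $T>0$. If $(v,\gamma_j^{-1}x)\le T$, then $(\gamma_jv,\gamma_jx)\ge|\gamma_j|-T$ by (\ref{cocycle}). Hence, by (\ref{hyp}), $\gamma_jv$ lies in the ball $B_j=B(u,e^{T+L+\delta+1-|\gamma_j|})$. The remaining $v$ form a set of measure $\lesssim e^{-\alpha T}$ by (\ref{ahlfors}). So (\ref{change}) gives
\[
\int\Delta(F(\gamma_jv),F(u))\,d\mu(v)\lesssim e^{-\alpha T}+e^{\alpha|\gamma_j|}\int_{B_j}\Delta(F(v),F(u))\,d\mu(v).
\]
The last term tends to $0$ by (\ref{lebesgue}), and $T$ is arbitrary. Thus $F\circ\gamma_j\to F(u)$ in measure, and a subsequence converges almost everywhere.
\end{proof}

By (\ref{cocycle}), the formula $\gamma(y,s)=(\gamma y,s+c(\gamma,y))$ defines an action of $\Gamma$ on $\Xb\times\R$ by homeomorphisms. By (\ref{change}), it preserves the measure $\mu\otimes e^{\alpha s}ds$. All measures below are positive, and \emph{vague} convergence means convergence against compactly supported continuous functions.

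\begin{prop}\label{unique}
Let $\tau$ be a $\Gamma$-invariant Radon measure on $\Xb\times\R$ such that $\tau(A\times\R)=0$ for every Borel set $A\subset\Xb$ with $\mu(A)=0$. Then $\tau$ is a constant multiple of $\mu\otimes e^{\alpha s}ds$.
\end{prop}

\begin{proof}
Disintegrating $\tau$ on each set $\Xb\times[i,i+1)$, $i\in\mathbb Z$, we write
\[
d\tau(v,s)=e^{\alpha s}\,d\tau_v(s)\,d\mu(v).
\]
Here $v\mapsto\tau_v$ is a Borel map, unique almost everywhere, into the space of Radon measures on $\R$. This space is separable and metrizable in the vague topology. Let $\theta_\ell$ denote the translation of measures by $\ell\in\R$, which is a jointly continuous action. By (\ref{change}) and uniqueness, the invariance of $\tau$ means that, for almost every $v$,
\begin{equation}\label{equiv}
\tau_{\gamma v}=\theta_{c(\gamma,v)}\tau_v\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Take $u$ and $(\gamma_j)$ as in Lemma \ref{zoom}, for the map $v\mapsto\tau_v$. Passing to a subsequence, assume that $\gamma_j^{-1}x\to w\in\partial X$. We claim that the closed subgroup $P=\{\ell : \theta_\ell\tau_u=\tau_u\}$ is all of $\R$.

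Let $g\in\Gamma$ be hyperbolic. For almost every $v$, (\ref{equiv}) gives $\tau_{\gamma_jgv}=\theta_{\ell_j(v)}\tau_{\gamma_jv}$, where
\[
\ell_j(v)=c(\gamma_jg,v)-c(\gamma_j,v)=c(g,v)+2(v,\gamma_j^{-1}x)-2(gv,\gamma_j^{-1}x).
\]
For $v\notin\{w,g^{-1}w\}$, these numbers converge to
\[
\ell(v)=c(g,v)+2(v,w)-2(gv,w).
\]
For almost every $v$, both $\tau_{\gamma_jv}$ and $\tau_{\gamma_jgv}$ converge to $\tau_u$, and so $\ell(v)\in P$. As $\ell$ is continuous and $\mu$ has support $\Lambda$, we get $\ell(v)\in P$ for every $v\in\Lambda\setminus\{w,g^{-1}w\}$. One of the two fixed points of $g$, say $q$, differs from $w$, and hence from $g^{-1}w$. Therefore $P$ contains $\ell(q)=c(g,q)=\pm t(g)$. Since the spectrum is non-arithmetic, $P=\R$.

Thus $\tau_u$ is a multiple of Lebesgue measure for almost every $u$, and (\ref{equiv}) becomes $\tau_{\gamma v}=\tau_v$. Fix one $u$ and its sequence $(\gamma_j)$ as above. Then $\tau_v=\tau_{\gamma_jv}\to\tau_u$ for almost every $v$, so the multiple does not depend on $v$.
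\end{proof}

\subsection{Equidistribution of orbits}

\begin{prop}\label{orbits}
Let $\rho>0$. Then $\liminf_ne^{-\alpha n}|C_n(\rho)|>0$, and for all $a,b\in C(\Xb)$,
\[
\frac1{|C_n(\rho)|}\sum_{\gamma\in C_n(\rho)}a(\gamma x)\,b(\gamma^{-1}x)\longrightarrow\mu(a)\,\mu(b)\qquad(n\to\infty).
\]
\end{prop}

\begin{proof}
With $D$ denoting Dirac masses, define measures on $\Xb\times\Xb\times\R$ by
\[
\sigma_n=e^{-\alpha n}\sum_{\gamma\in\Gamma}D_{(\gamma x,\ \gamma^{-1}x,\ |\gamma|-n)} .
\]
By Proposition \ref{domination} they are uniformly bounded on each compact set. So every subsequence has a further subsequence converging vaguely to a Radon measure $\sigma$, and it suffices to prove both assertions along the latter. All limits below are taken along it.

For $b\ge0$ in $C(\Xb)$, define a Radon measure $\tau^b$ on $\Xb\times\R$ by
\[
\tau^b(\Psi)=\int\Psi(y,s)\,b(z)\,d\sigma(y,z,s)=\lim_n e^{-\alpha n}\sum_\gamma\Psi(\gamma x,|\gamma|-n)\,b(\gamma^{-1}x),\qquad\Psi\in C_c(\Xb\times\R).
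\]
We check the two hypotheses of Proposition \ref{unique}.

\emph{Absolute continuity.} Let $r>0$ and let $a\ge0$ be in $C(\Xb)$. Lemma \ref{peak} and Proposition \ref{domination} give
\[
e^{-\alpha n}\sum_{\gamma\in C_n(r)}a(\gamma x)=e^{-\alpha n}\sum_{\gamma\in C_n(r)}\nu_\gamma(a)+o(1)\le A_r\,\mu(a)+o(1).
\]
So the restriction of $\sigma$ to the open set $\{|s|<r\}$ has first marginal at most $A_r\mu$. Hence $\tau^b(A\times\R)=0$ whenever $\mu(A)=0$.

\emph{Invariance.} An element $g\in\Gamma$ sends $(\gamma x,|\gamma|-n)$ to $(g\gamma x,|g\gamma|-n)$. Replacing $\gamma$ by $g^{-1}\gamma$ in the sum, we obtain
\[
\tau^b(\Psi\circ g)=\lim_n e^{-\alpha n}\sum_\gamma\Psi(\gamma x,|\gamma|-n)\,b(\gamma^{-1}gx).
\]
This sum has $O(e^{\alpha n})$ non-zero terms, all with $|\gamma|=n+O(1)$. Since $(\gamma^{-1}gx,\gamma^{-1}x)\ge|\gamma|-|g|$, (\ref{unif}) allows us to replace $b(\gamma^{-1}gx)$ by $b(\gamma^{-1}x)$. Hence $\tau^b(\Psi\circ g)=\tau^b(\Psi)$.

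\emph{Symmetry.} Proposition \ref{unique} now gives $\tau^b=\kappa(b)\,\mu\otimes e^{\alpha s}ds$ for some $\kappa(b)\ge0$. Because $|\gamma^{-1}|=|\gamma|$, the measure $\sigma$ is symmetric in its first two variables. Hence $\mu(a)\kappa(b)=\mu(b)\kappa(a)$ for all continuous $a,b\ge0$. Taking $a=\one$ and writing $\kappa=\kappa(\one)$, we find
\[
\sigma=\kappa\;\mu\otimes\mu\otimes e^{\alpha s}ds .
\]
This measure gives no mass to the sets $\{s=\pm r\}$. So, for every $r>0$ and all $a,b\in C(\Xb)$,
\[
e^{-\alpha n}\sum_{\gamma\in C_n(r)}a(\gamma x)\,b(\gamma^{-1}x)\longrightarrow\kappa\,\mu(a)\,\mu(b)\int_{-r}^re^{\alpha s}\,ds .
\]
Take $a=b=\one$. With $r=\rho_0$, Lemma \ref{growth} shows that $\kappa>0$. With $r=\rho$, it follows that $e^{-\alpha n}|C_n(\rho)|$ has the positive limit $\kappa\int_{-\rho}^\rho e^{\alpha s}ds$. Dividing the last display, for $r=\rho$, by $e^{-\alpha n}|C_n(\rho)|$ completes the proof.
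\end{proof}

\begin{remark}
We have not shown that $\kappa$ is independent of the subsequence. Roblin's theorem gives this, together with the value $\kappa=1/\|m_\Gamma\|$. Theorem A needs neither.
\end{remark}

\section{Conclusion}\label{conclusion}

\begin{proof}[Proof of Theorem A]
Write $C_n=C_n(\rho)$. By Proposition \ref{orbits}, $|C_n|\gtrsim e^{\alpha n}$ for large $n$.

\textbf{Step 1: boundedness.} Let $f\in C(\Xb)$ and let $\xi,\eta\in L^2(\mu)$ be unit vectors. By (\ref{coupling}), the equality $C_n^{-1}=C_n$ and Proposition \ref{domination},
\[
|\langle\mathcal M^n_{x,\rho}(f)\xi,\eta\rangle|
\le\frac{\|f\|_\infty}{|C_n|}\sum_{\gamma\in C_n}\frac{\nu_{\gamma^{-1}}(|\xi|^2)+\nu_\gamma(|\eta|^2)}2
\le\frac{A_\rho e^{\alpha n}}{|C_n|}\,\|f\|_\infty\lesssim\|f\|_\infty .
\]

\textbf{Step 2: the limit.} Let $f,\xi,\eta\in C(\Xb)$. By Lemma \ref{peak} and Proposition \ref{orbits},
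\[
\langle\mathcal M^n_{x,\rho}(f)\xi,\eta\rangle=\frac1{|C_n|}\sum_{\gamma\in C_n}(f\overline\eta)(\gamma x)\,\xi(\gamma^{-1}x)+o(1)\longrightarrow\mu(f\overline\eta)\,\mu(\xi)=\langle\mathcal M_x(f)\xi,\eta\rangle .
\]
The restrictions of functions of $C(\Xb)$ are dense in $L^2(\mu)$, so these tensors $f\otimes\xi\otimes\eta$ span a dense subspace of the predual. With Step 1, this gives weak* convergence.
\end{proof}

\begin{proof}[Proof of Corollary B]
Take $f=\one$ in Theorem A. The operator $\|\mu_x\|\mathcal M_x(\one)$ sends $\xi$ to its mean value.
\end{proof}

\begin{proof}[Proof of Corollary C]
A bounded operator $T$ commuting with $\pi(\Gamma)$ commutes with every $\mathcal M^n_{x,\rho}(f)$, and hence with the weak limit $\mathcal M_x(f)$. With $\|\mu\|=1$, this gives
\[
Tf=T\mathcal M_x(f)\one=\mathcal M_x(f)T\one=\langle T\one,\one\rangle f
\]
for every continuous $f$. So $T$ is scalar.
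\end{proof}

\section{A remark about the finiteness hypothesis}\label{remarks}

Conditions (1) and (2) of Definition \ref{class} alone do not imply the conclusion of Theorem A, for any choice of $\rho$.

Let $X=\mathbb H^2$. Let $\Gamma_0$ be the surface group of genus $3$ obtained by pairing the sides of a regular $12$-gon centered at $x$, and let $\Gamma=[\Gamma_0,\Gamma_0]$. M.~Pollicott and R.~Sharp \cite{PS} proved that the number of elements with $|\gamma|\le T$ in a normal subgroup of $\Gamma_0$ with quotient $\mathbb Z^k$ is asymptotic to a positive multiple of $e^T/T^{k/2}$. Here $k=6$, so $\alpha=1$ and $|C_n(\rho)|\asymp e^n/n^3$ for large $n$.

The limit set of $\Gamma$ is the whole circle, because $\Gamma$ is an infinite normal subgroup of $\Gamma_0$. The visual measures form an Ahlfors regular conformal density of dimension $1$. The spectrum is non-arithmetic, as it is for every non-elementary Fuchsian group \cite{Da}. So (1) and (2) hold.

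The estimates (\ref{ahlfors}) hold for the visual measure, so Lemma \ref{shadow} applies and gives $\phi(\gamma)\asymp(1+|\gamma|)e^{-|\gamma|/2}$. The vectors $\pi(\gamma)\one$ are non-negative and have norm $1$. Discarding the cross terms, we get
\[
\|\mathcal M^n_{x,\rho}(\one)\one\|_2^2\ge\frac1{|C_n(\rho)|^2}\sum_{\gamma\in C_n(\rho)}\frac1{\phi(\gamma)^2}\gtrsim\frac{e^n}{n^2\,|C_n(\rho)|}\gtrsim n .
\]
A weakly convergent sequence in a Hilbert space is bounded. Hence $(\mathcal M^n_{x,\rho})_n$ has no weak* limit.

\end{document}
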